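\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\vk}{{\boldsymbol k}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\torus}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\sG}{{\mathsf G}}
\def\e{{\,\rm e}}
\def\ii{{\,{\rm i}\,}}
\def\dd{{\rm d}}
\def\Li{{\rm Li}}
\def\Tr{{\rm Tr}\,}
\def\vol{{\rm vol}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf {#1}.} }
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Yang-Mills theory on an annulus\\[1mm]
and moduli spaces of real holomorphic differentials}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We solve the double scaling limit of $U(N)$ Yang-Mills theory on an annulus with symplectic boundary conditions and Polyakov loop sources, at every value of the scaled coupling. Its strong-coupling expansion generates the large degree asymptotics of the numbers of real simple covers of a torus. We compute such asymptotics in every stratum of real holomorphic differentials without real zeroes, with the numbers and lengths of ovals and cross-caps prescribed. One choice of weights gives back the volumes of the ordinary strata. At large genus $g$ we find the real volumes and the joint law of all the lengths, uniformly in the stratum. A typical curve is non-dividing and has about $2g/3$ ovals, whose lengths are spread over all scales up to $\e^g$.
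\end{abstract}

\sect{1. Introduction} The large $N$ expansion of two-dimensional Yang-Mills theory is a sum over branched covers of spacetime~\cite{GT}. On the torus, Griguolo, Seminara and Szabo~\cite{GSS} studied a double scaling limit in which the 't~Hooft coupling is of order $1/N$. They found that a single polylogarithmic saddle-point equation generates the large degree asymptotics of simple Hurwitz numbers, and so the volumes of the principal strata of holomorphic differentials computed by Eskin and Okounkov~\cite{EO}. They suggested that Polyakov lines should generate further geometric quantities, and that the limit describes open strings. The volumes have since become well understood. Inversion formulas were proved for the principal strata in~\cite{CMZ} and for the minimal strata in~\cite{Sau}, a recursion for all strata was found in~\cite{CMSZ}, and the large genus limit was established in~\cite{CMZ,Agg,CMSZ}. Much less is recorded about real covers, whose quotients are worldsheets with boundaries and cross-caps. Their topological field theory is described in~\cite{AN}, and related counts over an elliptic curve, for sources without real points, are studied in~\cite{HM,FHKM,Lem}.

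In this paper we embed the result of~\cite{GSS} in a family with one coupling for each length of worldsheet boundary or cross-cap. Theorem~\ref{thm1} establishes the double scaling limit of the finite $N$ theory, with no instanton sector discarded. Theorem~\ref{thm2} and Proposition~\ref{prop2} give the asymptotic numbers of real covers with non-real zeroes of any orders and with ovals of any lengths. For simple zeroes these are the strong-coupling coefficients. The formulas of~\cite{GSS,CMZ,Sau,CMSZ} just mentioned are the special case in which every oval has weight $1$ and every cross-cap has weight $-1$. Theorem~\ref{thm3} describes the large genus limit. Each statement is proved in the text which leads up to it.

\sect{2. Chiral Gross-Taylor series on the annulus} Complex conjugation on $\torus^2={\mathbb C}/(\zed+\ii\zed)$ fixes the two circles bounding the annulus $0\leq{\rm Im}\,z\leq\frac12$. Choose distinct points $z_1,\dots,z_r$ inside this annulus and positive integers $\vk=(k_1,\dots,k_r)$. A {\it real cover} of type $\vk$ is a compact Riemann surface $\Sigma$ with an anti-holomorphic involution $\sigma$ and a holomorphic branched covering $\varpi:\Sigma\to\torus^2$ such that $\varpi\circ\sigma=\overline\varpi$. It has one marked point of ramification index $k_i$ over each $z_i$, and it is unramified away from these points and their conjugates. We require $\Sigma/\sigma$ to be connected, and put
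$$
g=1+\sum_i(k_i-1)\ ,\qquad d=1+\sum_ik_i\ .
$$
Then $\Sigma$ is either connected of genus $g$, or a pair of conjugate curves. The differential $\varpi^*(\dd z)$ is real, with conjugate pairs of zeroes of orders $k_i-1$. The principal stratum is $\vk=(2^r)=(2,\dots,2)$ and the minimal one is $\vk=(g)$.

Consider a $\sigma$-invariant circle of length $\ell$ lying over the real locus. If it is fixed pointwise, it is an {\it oval} and receives the weight $t_\ell$. Otherwise $\ell$ is even and $\sigma$ rotates the circle by half a turn, producing a M\"obius strip in $\Sigma/\sigma$. We then call it a {\it cross-cap} and give it the weight $c_\ell$. A curve with a cross-cap is non-dividing. Since $\chi(\Sigma/\sigma)=1-g$, there are at most $g+1$ ovals and cross-caps together. Let $\omega_\vk^n$ be the sum over real covers of degree $n$ of the product of these weights, divided by the number of automorphisms. We put $c_\ell=0$ for odd $\ell$, and $\tau_\ell=t_\ell+c_\ell$. Throughout, the weights are real, and for large $\ell$ they depend only on the parity of $\ell$. By {\it constant weights} $(t,c)$ we mean $t_\ell=t$ and $c_{2\ell}=c$ for all $\ell$.

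A real cover is the same as a cover of the annulus together with, on each boundary, an involution of the sheets commuting with the monodromy. Such an involution fixes an $\ell$-cycle, rotates it by half a turn, or exchanges it with another $\ell$-cycle in one of $\ell$ ways. The weighted number of involutions is therefore the class function with Frobenius characteristic
\begin{equation}
\exp\sum_{\ell\geq1}\Big(\frac{\tau_\ell\,p_\ell}\ell+\frac{p_\ell^2}{2\ell}\Big)=\sum_Yb_Y\,s_Y\ ,
\label{state}\end{equation}
where $p_\ell$ are the power sums and $s_Y$ the Schur functions. Let $f_k(Y)$ be the eigenvalue of the sum of all $k$-cycles in the representation $Y$, with $f_1(Y)=|Y|$. By orthogonality of characters, the possibly disconnected count is $\sum_{|Y|=n}b_Y^2\prod_if_{k_i}(Y)$. Each marked point lies on one component of the quotient, so the connected count is a joint cumulant, which we denote by semicolons:
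\begin{equation}
F_\vk(\lambda):=\sum_n\omega_\vk^n\,q^n=\langle f_{k_1};\dots;f_{k_r}\rangle\ ,\qquad
\langle f\rangle=\frac1{Z_0}\sum_Yb_Y^2\,q^{|Y|}f(Y)\ .
\label{cum}\end{equation}
Here $q=\e^{-\lambda}$ and $\ln Z_0=\sum_\ell\big[\frac{\tau_\ell^2}\ell\frac{q^\ell}{1-q^\ell}-\frac12\ln(1-q^{2\ell})\big]$. As the quadratic Casimir is $C_2(Y)=N|Y|+2f_2(Y)$, the chiral free energy between two boundary states (\ref{state}) is the formal series
\begin{equation}
\ln\sum_Yb_Y^2\e^{-\lambda C_2(Y)/N}=\ln Z_0+\sum_{r\geq1}\frac1{r!}\Big(-\frac{2\lambda}N\Big)^rF_{(2^r)}(\lambda)\ .
\label{chiral}\end{equation}
For constant weights $(1,-1)$, Schur's identity $\sum_Ys_Y=\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}$ gives $b_Y=1$. The $\omega^n_\vk$ are then the ordinary Hurwitz numbers of the torus.

All our answers are expressed through one random variable. Let
$$
v(\theta)=\sum_{\ell\geq1}\frac{2\tau_\ell}\ell\cos\ell\theta\ ,\qquad\xi=v(\theta)+\xi_0\ ,
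$$
where $\theta$ is uniform on the circle and $\xi_0$ is independent of it, with density $1/(2\cosh^2y)$. The function $v$ has at worst logarithmic singularities at $0$ and $\pi$, so $\xi$ has exponential tails. Its moments $m_j=\E\xi^j$, with $m_1=0$, are generated by
\begin{align}
\Phi(s)=\sum_{j\geq0}\frac{m_js^j}{j!}&=\frac{\pi s/2}{\sin(\pi s/2)}\int_{-\pi}^\pi\frac{\dd\theta}{2\pi}\e^{s\,v(\theta)}\nonumber\\
&=\frac{\pi s/2}{\sin(\pi s/2)}\sum_{j\geq0}\frac{s^j}{j!}\sum_{\substack{\ell_1+\dots+\ell_j=0\\ \ell_i\neq0}}\ \prod_{i=1}^j\frac{\tau_{|\ell_i|}}{|\ell_i|}\ .
\label{Phi}\end{align}
The inner sums converge absolutely, because the Fourier series built from $|\tau_\ell|$ converges in every $L^p$ with $p<\infty$. For constant weights $\e^{-v}=|2\sin\frac\theta2|^{a}\,|2\cos\frac\theta2|^c$ with $a=2t+c$, and Euler's beta integral gives
\begin{equation}
\Phi(s)=\frac{\Gamma(1+\frac s2)\,\Gamma(1-\frac s2)\,\Gamma(1-as)\,\Gamma(1-cs)}{\Gamma(1-\frac{as}2)\,\Gamma(1-\frac{cs}2)\,\Gamma(1-(t+c)s)}\ .
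\label{Gamma}\end{equation}
At $(1,-1)$ this is $\pi s/\sin\pi s$, which is the source of the Bernoulli numbers in~\cite{GSS}.

\sect{3. Double scaling limit} Let $N$ be even. On each boundary of the annulus we take the holonomy $\mathsf U$ to have eigenvalues $\e^{\pm\ii\theta_j}$, with $0<\theta_j<\pi$, and integrate it with the weight
$$
\prod_{j<l}(\cos\theta_j-\cos\theta_l)^2\ \prod_j\sin\theta_j\e^{v(\theta_j)}\,\dd\theta_j\ .
$$
For $\e^v=|2\sin\theta|$ this is Haar measure on $USp(N)$. Changing $\tau_\ell$ by $\delta\tau_\ell$ inserts the Polyakov loop source $\exp(\delta\tau_\ell\,\Tr\mathsf U^\ell/\ell)$. In this section only, we assume that $\e^v$ is bounded. This holds for all finitely supported weights.

Representations of $U(N)$ correspond to $N$-element sets $I\subset\zed+\frac12$, with $C_2(I)=\sum_{x\in I}x^2-\frac1{12}N(N^2-1)$. The boundary weight cancels the denominator of Weyl's character formula. By de~Bruijn's formula~\cite{dB}, the integral of the character is then a constant times the Pfaffian of $\mathsf A_I=(\mathsf A_{x-x'})_{x,x'\in I}$, where
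$$
\mathsf A_\ell=\frac1\pi\int_0^\pi\dd\theta\ \sin(\ell\theta)\e^{v(\theta)}\ .
$$
The constant does not depend on $I$, and we normalize it to one. The full non-chiral partition function is
\begin{equation}
Z(\lambda,N)=\sum_{|I|=N}\det(\mathsf A_I)\e^{-\lambda C_2(I)/N}=\e^{\lambda(N^2-1)/12}\ [z^N]\det(1+z\mathsf K)\ .
\label{Z}\end{equation}
Here $[z^N]$ extracts a coefficient, $\mathsf K=\mathsf{DAD}$, and $\mathsf D$ is diagonal with entries $\e^{-\lambda x^2/2N}$. The operator $\mathsf A$ is a bounded convolution with symbol $-\ii{\rm sgn}(\theta)\e^{v(\theta)}$. Following~\cite{GSS}, we let $N\to\infty$ with $\mu=N\lambda/\pi$ fixed.

We evaluate the determinant by the moment method of~\cite{KMS}. In Hilbert-Schmidt norm $\|\mathsf D^2\|^2=O(N)$, while dominated convergence gives
$$
\|[\mathsf A,\mathsf D^2]\|^2=\sum_\ell\mathsf A_\ell^2\sum_x(\mathsf D^2_{x+\ell}-\mathsf D_x^2)^2=o(N)\ .
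$$
For $p\geq1$ we may thus reorder the factors in $\Tr(\mathsf{AD}^2)^{2p}$ at a cost $o(N)$, and so
$$
\frac1N\,\Tr(-\mathsf K^2)^p\longrightarrow\int\frac{\dd\theta}{2\pi}\int_{\mathbb R}\dd u\ \e^{2p\,(v(\theta)-\pi\mu u^2)}\ .
$$
Approximating $y^{-1}\ln(1+\e^{2x}y)$ uniformly by polynomials on $[0,\sup\e^{2v}]$, we find that $\psi_N(x)=\frac1N\ln\det(1+\e^x\mathsf K)=\frac1{2N}\Tr\ln(1-\e^{2x}\mathsf K^2)$ tends to
\begin{equation}
\psi(x)=-\frac1{2\sqrt{2\mu}}\int\frac{\dd\theta}{2\pi}\ \Li_{3/2}\big(-\e^{2x+2v(\theta)}\big)=\frac4{3\sqrt{\pi\mu}}\ \E(x+\xi)_+^{3/2}\ .
\label{psi}\end{equation}
The second form follows from $\frac12\ln(1+\e^{2y})=\E(y+\xi_0)_+$.

The operator $\mathsf K$ is real, antisymmetric and of trace class, so $\det(1+z\mathsf K)=\prod_j(1+z^2e_j^2)$ with real $e_j$. In particular $\psi_N$ is convex. Since $\psi'$ increases strictly from $0$ to $\infty$, the equation $\psi'(x_*)=1$ has a unique solution, and there are $x_N\to x_*$ with $\psi_N'(x_N)=1$. After normalization, the coefficients of $\prod_j(1+y\e^{2x_N}e_j^2)$ form the law of a sum of independent Bernoulli variables, with mean $N/2$ and variance at most $N/2$. When the mean of such a sum is an integer, it is the most probable value~\cite{Dar}. This passes to infinite sums on replacing a distant tail by one Bernoulli variable with the same mean. By Chebyshev's inequality the probability of $N/2$ is then at least a constant times $N^{-1/2}$. Hence
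$$
\frac1N\ln Z\longrightarrow\hat F(\mu)=\frac{\pi\mu}{12}+\psi(x_*)-x_*\ .
$$

The strong-coupling expansion now proceeds as in~\cite{GSS}. The saddle-point equation reads $\E(x_*+\xi)_+^{1/2}=\frac12\sqrt{\pi\mu}$. Because $\xi$ has exponential tails, its left-hand side has the complete asymptotic expansion $\sqrt{x_*}\,L(-1/4x_*)$, where
$$
L(w)=1-2\sum_{j\geq2}{\rm C}_{j-1}\,m_j\,w^j\ ,\qquad{\rm C}_j=\frac1{j+1}\binom{2j}j\ ,
$$
is the formal series of $\E\sqrt{1-4w\xi}$. With $T=-1/\pi\mu$, the asymptotic series $X(T)$ of $4x_*/\pi\mu$ is therefore determined by
\begin{equation}
\sqrt X\ L(T/X)=1\ .
\label{X}\end{equation}
Equivalently $X=L(w)^{-2}$ and $w=TL(w)^2$. Lagrange inversion gives
\begin{equation}
X=1+8\sum_{r\geq0}\frac{(2r+1)\,{\cal V}_r}{r!}\,T^{r+2}\ ,\qquad
{\cal V}_r=-\frac{r!\ [w^{r+2}]\,L(w)^{2r+2}}{8\,(r+1)(2r+1)}\ .
\label{Vr}\end{equation}
From (\ref{psi}) we have $\hat F=O(1/\mu)$ and $\frac{\dd}{\dd\sqrt\mu}(\sqrt\mu\,\hat F)=\frac{\pi\mu}4-x_*$. Integrating from infinity yields our first result.

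\begin{theorem}\label{thm1}
Suppose that $\e^v$ is bounded. For every $\mu>0$, as $N\to\infty$ through even values,
$$
\frac1N\ln Z\Big(\frac{\pi\mu}N,N\Big)\longrightarrow\hat F(\mu)=\frac{\pi\mu}{12}+\min_x\big(\psi(x)-x\big)\ .
$$
As $\mu\to\infty$ there is a complete asymptotic expansion
$$
\hat F(\mu)\sim2\sum_{r\geq0}\frac{(-1)^r\,{\cal V}_r}{r!\,(\pi\mu)^{r+1}}\ .
$$
\end{theorem}

When $v=0$, the function $2\hat F(\mu/2)$ is the torus free energy of~\cite{GSS}, divided by $N$.

\sect{4. Small area correlators} To identify the ${\cal V}_r$ we return to (\ref{cum}) and let $\lambda\to0$. The measure there is of the free boundary Schur type studied in~\cite{BBNV}. Let $G_Y(z)$ be the sum of $\e^{z\,{\rm ct}}$ over the addable boxes of $Y$, minus the same sum over its removable boxes, where ${\rm ct}$ is the content. Put $\alpha_{-\ell}=p_\ell$ and $\alpha_\ell=\ell\,\partial/\partial p_\ell$. Then $G_Y(z)$ is the eigenvalue on $s_Y$ of
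\begin{equation}
\int\frac{\dd\theta}{2\pi}\,\exp\Big(\sum_{\ell\geq1}\frac{2\sinh\frac{\ell z}2}\ell\e^{\ii\ell\theta}\alpha_{-\ell}\Big)\exp\Big(\sum_{\ell\geq1}\frac{2\sinh\frac{\ell z}2}\ell\e^{-\ii\ell\theta}\alpha_\ell\Big)\ .
\label{vertex}\end{equation}
This is the standard bosonized form of the operator $2\sinh(z/2)\,{\cal E}_0(z)$ of~\cite{OP}. We introduce an independent centred Gaussian variable $\nu$ of variance $\lambda$, which is a continuous version of the random shift used in~\cite{Bor,BBNV}, and define
$$
\sG(s)=\e^{s\nu}\,G_Y(\lambda s)=\sum_{j\geq0}y_j\,\frac{s^j}{j!}\ .
$$
Thus $y_0=1$ and $y_1=\nu$. We fix $r$ and take complex $s_1,\dots,s_r$ with $|s_j|\leq\delta$, where $\delta$ is small in terms of $r$ and the weights. Correlators are analytic on this polydisc, since $|G_Y(z)|\leq(2|Y|+1)\e^{|z||Y|}$. All estimates below are uniform on it.

The measure in (\ref{cum}) is given by the Gaussian state $\Psi=\sum_Yq^{|Y|/2}b_Ys_Y$, which obeys $\alpha_\ell\Psi=(q^{\ell/2}\tau_\ell+q^\ell\alpha_{-\ell})\Psi$. Its non-zero means and covariances are therefore
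$$
\langle\alpha_{\pm\ell}\rangle=\frac{\tau_\ell}{2\sinh\frac{\ell\lambda}2}\ ,\quad
\langle\alpha_{\pm\ell};\alpha_{\pm\ell}\rangle=\frac\ell{2\sinh\ell\lambda}\ ,\quad
\langle\alpha_{\pm\ell};\alpha_{\mp\ell}\rangle=\frac{\ell\e^{\pm\ell\lambda}}{2\sinh\ell\lambda}\ .
$$
Set
$$
\kappa_{jl}(y)=\frac{2\sinh(s_jy/2)\sinh(s_ly/2)}{y\,\sinh y}\ ,\qquad
{\cal K}_{jl}(\theta)=\lambda\sum_{\ell\in\zed}\kappa_{jl}(\ell\lambda)\e^{\ii\ell\theta}\ .
$$
Wick's theorem applied to (\ref{vertex}) gives
\begin{equation}
\Big\langle\prod_j\sG(s_j)\Big\rangle=\int\prod_j\frac{\dd\vartheta_j}{2\pi}\,W_j\ \prod_{j<l}(1+\eta_{jl})\ ,
\label{Wick}\end{equation}
where $\theta_j=\vartheta_j+\ii\lambda j/4r$ with $\vartheta_j$ real, and
\begin{align*}
\ln(1+\eta_{jl})&={\cal K}_{jl}(\theta_j+\theta_l)+{\cal K}_{jl}(\theta_l-\theta_j-\ii\lambda)\ ,\\
\ln W_j&=\sum_{\ell\neq0}\frac{\tau_{|\ell|}}{|\ell|}\,\frac{\sinh(\ell\lambda s_j/2)}{\sinh(\ell\lambda/2)}\e^{\ii\ell\theta_j}+\frac12{\cal K}_{jj}(2\theta_j)+\frac\lambda2\sum_{\ell\in\zed}\kappa_{jj}(\ell\lambda)\e^{-|\ell|\lambda}\ .
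\end{align*}
The terms with $\ell=0$ are exactly the contribution of $\nu$. With $\lambda s_j$, $\nu$ and the contours held fixed, the identity holds order by order in $q$. All series converge absolutely and uniformly for $|q|\leq\e^{-\lambda}$, so it holds at $q=\e^{-\lambda}$. It also holds for every subset of the indices, with the same contours. The cumulant $\langle\sG(s_1);\dots;\sG(s_r)\rangle$ is consequently obtained from (\ref{Wick}) by replacing the last product with the sum, over connected graphs on $\{1,\dots,r\}$, of the product of the $\eta_{jl}$ along the edges.

The interaction has range $\lambda$. Indeed, Poisson summation gives ${\cal K}_{jl}(\theta)=\sum_n\hat\kappa_{jl}((\theta+2\pi n)/\lambda)$, where $\hat\kappa(u)=\int\kappa(y)\e^{\ii uy}\dd y$. Since $\kappa_{jl}$ is holomorphic for $|{\rm Im}\,y|<\pi$, we have $\hat\kappa_{jl}(u)=O(\e^{-|{\rm Re}\,u|})$ for $|{\rm Im}\,u|\leq1-\frac1{4r}$. Hence
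$$
|\eta_{jl}|\leq C\rho_{jl}\ ,\qquad\rho_{jl}=\sum_\pm\exp\big(-{\rm dist}(\vartheta_j\pm\vartheta_l,2\pi\zed)/\lambda\big)\ .
$$

The first term of $\ln W_j$ is the Fourier series of $v(\vartheta_j)$ with multipliers $\chi(\ell\lambda)$. The function $\chi$ is smooth and decaying, has total variation $O(\delta)$, and satisfies $\chi(0)=s_j$. The partial sums of $\sum_{\ell>0}\tau_\ell\e^{\pm\ii\ell\vartheta}/\ell$ are $O(1+|\ln|\sin\vartheta||)$ and converge uniformly away from $0$ and $\pi$. The second term is bounded and tends to zero away from these points, and the third is a convergent Riemann sum. Summation by parts thus gives
\begin{equation}
|W_j|\leq C\,|\sin\vartheta_j|^{-C\delta}\ ,\qquad W_j\longrightarrow w(s_j)\e^{s_jv(\vartheta_j)}\ .
\label{Wlim}\end{equation}
The convergence is uniform away from $0$ and $\pi$, and $w$ does not depend on the weights.

Choose a spanning tree of a given connected graph. The measure $\lambda^{1-r}\prod_{\rm tree}\rho_{jl}\prod_j\dd\vartheta_j$ has one-variable marginals of bounded density. By (\ref{Wlim}) and H\"older's inequality, $\prod_jW_j$ is bounded in its $L^2$ norm. Let $\Omega_B$ be the set on which $|\sin\vartheta_1|\geq1/B$ and each $\vartheta_j$ is within $B\lambda$ of $\vartheta_1$ or $-\vartheta_1$. Its complement has measure $O(1/B)$, and so contributes $O(\lambda^{r-1}B^{-1/2})$ to the graph. On $\Omega_B$ we substitute $\vartheta_j=\pm(\vartheta_1+\lambda u_j)$ for $j>1$. Each $\eta_{jl}$ then tends to a function of the $u_j$ and the signs alone. As $v$ is even, $\prod_jW_j$ tends to $\e^{Sv(\vartheta_1)}\prod_jw(s_j)$, where $S=s_1+\dots+s_r$. Letting $\lambda\to0$ and then $B\to\infty$, we conclude that
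$$
\lambda^{1-r}\langle\sG(s_1);\dots;\sG(s_r)\rangle\longrightarrow\gamma(s_1,\dots,s_r)\,\Phi(S)\ ,
$$
with a function $\gamma$ that is {\it independent of the weights}.

We may therefore compute $\gamma$ at the weights $(1,-1)$, where $b_Y=1$. Replace $\nu$ by $\lambda Q$, where the integer $Q$ has probability proportional to $q^{Q^2/2}$. By Poisson summation this changes $\E\e^{S\nu}$, and hence every correlator, by an exponentially small amount. The set $\{Y_i-i+\frac12+Q\}$ is now a grand canonical Fermi sea. Its occupation numbers $n_x$, $x\in\zed+\frac12$, are independent, with $r$-th cumulants $\phi^{(r)}(-\lambda x)$, where $\phi(y)=\ln(1+\e^y)$. Moreover
$$
\sG(s)=1+2\sinh(\lambda s/2)\sum_x(n_x-1_{x<0})\e^{\lambda sx}\ .
$$
The rescaled cumulant is a Riemann sum. After integrating by parts, its limit is
$$
s_1\cdots s_r\,S^{r-2}\int\dd u\ \e^{Su}\phi''(-u)=s_1\cdots s_r\,S^{r-2}\,\frac{\pi S}{\sin\pi S}\ .
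$$
The last factor is $\Phi(S)$ for these weights, and this determines $\gamma$.

\begin{proposition}\label{prop1}
For every $r\geq1$, uniformly for $s_1,\dots,s_r$ near $0$,
$$
\lim_{\lambda\to0}\lambda^{1-r}\,\langle\sG(s_1);\dots;\sG(s_r)\rangle=s_1\cdots s_r\,(s_1+\dots+s_r)^{r-2}\,\Phi(s_1+\dots+s_r)\ .
$$
\end{proposition}

\sect{5. Saddle-point solution for all strata} Define $H(x)=x\exp(-\sum_{j\geq1}y_jx^{-j}/j)$, and write its compositional inverse as
\begin{equation}
J(h)=h+y_1+\sum_{k\geq1}R_{k+1}\,h^{-k}\ ,\qquad R_{k+1}=-\frac1k\,[x^{-1}]\,H(x)^k\ .
\label{free}\end{equation}
The variable $\nu$ only adds a constant to $J$. So for $j\geq2$, $\lambda^{-j}R_j$ is the $j$-th free cumulant of the transition measure of $Y$. By the theorem of Kerov and Biane~\cite{Bia}, $kf_k$ equals the free cumulant of order $k+1$ plus a polynomial in the free cumulants of lower weighted degree. Thus $\lambda^{k+1}kf_k-R_{k+1}$ is a polynomial in the $y_j$ with coefficients $O(\lambda)$.

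By the linked cluster expansion, a joint cumulant of $r$ polynomials in the $y_j$ is a finite sum over connected bipartite graphs. The $r$ black vertices carry derivatives of the polynomials, and the white vertices carry cumulants of the $y_j$. Proposition~\ref{prop1} shows that a white vertex of valence $p$ is $O(\lambda^{p-1})$. A graph with $b$ loops is then $O(\lambda^{r-1+b})$. It follows that
\begin{equation}
V_\vk:=k_1\cdots k_r\,\lim_{\lambda\to0}\lambda^dF_\vk(\lambda)=\lim_{\lambda\to0}\lambda^{1-r}\langle R_{k_1+1};\dots;R_{k_r+1}\rangle
\label{Vdef}\end{equation}
exists and is a sum over trees. Integrating $F_{(\vk,1)}=-F_\vk'$ gives $V_{(\vk,1)}=d\,V_\vk$.

Form the series ${\cal W}=\sum_{r\geq1}\frac1{r!}\sum_\vk V_\vk\,T_{k_1}\cdots T_{k_r}$ and write $\partial_k=\partial/\partial T_k$. Rooting a tree at a black vertex gives $\partial_k{\cal W}=R_{k+1}(y^*)$. Here $y_j^*$ is the sum of all branches, that is, the generating series of the limiting cumulants $\langle y_j;R;\dots;R\rangle$. In particular $y_1^*=0$, since $\nu$ is centred and independent of $Y$. From now on $H$, $J$ and $R_j$ are evaluated at $y^*$. Let $P_k$ be the polynomial part of $H^k$, and put $P=\sum_kT_kP_k$. By (\ref{free}) we have $j\,\partial R_{k+1}/\partial y_j=[x^{j-1}]P_k$. Decomposing a branch at its first white vertex and using Proposition~\ref{prop1}, we obtain
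$$
y_j^*=\E\Big[\xi^j+\sum_{p\geq1}\frac1{p!}\,\frac{\dd^{p-1}}{\dd\xi^{p-1}}\big(j\,\xi^{j-1}P(\xi)^p\big)\Big]\ .
$$
This is a Lagrange series. The trees are thus summed by the saddle-point equations
\begin{equation}
U=\xi+\sum_kT_k\,P_k(U)\ ,\qquad y_j^*=\E U^j\ ,
\label{saddle}\end{equation}
where $U$ is a formal series in the $T_k$ whose coefficients are polynomials in $\xi$. At $T_k=0$ they give $y_j^*=m_j$, which evaluates the minimal strata.

For the principal strata keep only $T_2=T$. Then $P_2=x^2-y_2^*$, and (\ref{saddle}) is solved by $1-2TU=\sqrt{X-4T\xi}$ with $X=1+4T^2y_2^*$. The condition $\E U=0$ is exactly the gauge theory equation (\ref{X}). Since
$$
y_2^*=2\,\partial_1{\cal W}=m_2+2\sum_{r\geq1}\frac{(2r+1)\,V_{(2^r)}}{r!}\,T^r\ ,
$$
comparison with (\ref{Vr}) proves that $V_{(2^r)}={\cal V}_r$.

For the remaining strata we use a hodograph argument of the kind familiar from the Benney equations~\cite{GTs}. Put $A(x)=x-P(x)$, so that $A(U)=\xi$ and $A'(U)\,\partial_lU=-(\partial_lA)(U)$. Let $\equiv$ denote equality modulo polynomials in $x$, at each order in the $T_k$. From $\ln H(x)=\E\ln(x-U)$ we get
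$$
A'\,\frac{\partial_lH}H=-A'(x)\,\E\frac{\partial_lU}{x-U}\equiv\E\frac{(\partial_lA)(U)}{x-U}\equiv\partial_lA\ \frac{H'}H\ .
$$
In terms of $\Xi(h)=A(J(h))$, this says that $(H'/H)\,(\partial_l\Xi)(H)$ is a polynomial in $x$. Now $P_k(J(h))=h^k+O(1/h)$, so $\partial_l\Xi=-h^l+O(1/h)$, and the polynomial must be $-P_l'/l$. Therefore
$$
\partial_l\Xi=-\frac hl\,\frac\partial{\partial h}P_l(J(h))\ .
$$
As $P_1=x$, the equality $\partial_1\partial_l\Xi=\partial_l\partial_1\Xi$ becomes $l\,\partial_lJ=\partial_1[P_l(J)]$.

The $P_l$ are the Faber polynomials of $J$, generated by $\ln\frac{J(\tilde h)-x}{\tilde h}=-\sum_lP_l(x)\,\tilde h^{-l}/l$. Hence $P_l(J(h))=h^l+l\sum_k{\cal G}_{kl}h^{-k}$, with the Grunsky coefficients
$$
\sum_{k,l\geq1}{\cal G}_{kl}\,h^{-k}\tilde h^{-l}=-\ln\frac{J(h)-J(\tilde h)}{h-\tilde h}=-\ln\Big(1-\sum_{a,b\geq1}R_{a+b}\,h^{-a}\tilde h^{-b}\Big)\ .
$$
We have shown that $\partial_k\partial_l{\cal W}=\partial_1{\cal G}_{kl}$, where $R_{j+1}=\partial_j{\cal W}$. Extracting Taylor coefficients, and using $V_{(\vk,1)}=d\,V_\vk$ to evaluate $\partial_1$, completes the solution.

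\begin{theorem}\label{thm2}
The limit (\ref{Vdef}) exists for every $\vk$. For the principal strata it is the strong-coupling coefficient of Theorem~\ref{thm1}, that is, $V_{(2^r)}={\cal V}_r$ as given by (\ref{Vr}). For the minimal strata
$$
V_{(g)}=-\frac1g\,[u^{g+1}]\,\exp\Big(-g\sum_{j\geq2}\frac{m_j\,u^j}j\Big)\ ,
$$
and for $\vk=(k,l,\vk')$
\begin{equation}
V_\vk=(d-1)\sum_{p\geq1}\frac1p\sum_{\substack{a_1+\dots+a_p=k\\ b_1+\dots+b_p=l}}\ \sum_{\vk_1\sqcup\dots\sqcup\vk_p=\vk'}\ \prod_{i=1}^pV_{(a_i+b_i-1,\,\vk_i)}\ .
\label{rec}\end{equation}
Here $a_i,b_i\geq1$, and the last sum distributes the labelled entries of $\vk'$ among $p$ possibly empty lists.
\end{theorem}

At the weights $(1,-1)$, the relation (\ref{rec}) is the recursion of~\cite[Theorem~1.2]{CMSZ}. The coefficients in~\cite[Theorem~1]{GSS} are $2(4h-3)\,{\cal V}_{2h-2}/((2h-2)!\,\pi^{2h})$ at these weights. For example, the last line of Table~\ref{tab} becomes $16\pi^4/45$, which gives their value $16/9$ at $h=2$.

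\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}\hline
$g$&$\vk$&$V_\vk/\zeta(g+1)$\\ \hline\hline
$1$&$(1)$&$t^2+\frac12tc+\frac14c^2+\frac14$\\ \hline
$2$&$(2)$&$4t^3+5t^2c+\frac32tc^2+\frac12c^3$\\ \hline
$3$&$(2,2)$&$104t^4+176t^3c+114t^2c^2+26tc^3+\frac{13}2c^4+10t^2+5tc+\frac52c^2+2$\\ \hline
\end{tabular}
\end{center}
\caption{\it The first counting constants. Powers of $t$ and $c$ record ovals and cross-caps.}
\label{tab}\end{table}

\sect{6. Moduli spaces of real holomorphic differentials} Real covers are the lattice points of the strata of real differentials without real zeroes. We {\it define} the volume of such a stratum by counting them,
$$
\vol_\vk=2d\,\lim_{M\to\infty}\frac1{M^d}\sum_{n\leq M}\omega_\vk^n\ .
$$
At the weights $(1,-1)$ this is the Masur-Veech volume, normalized as in~\cite{CMSZ}.

To see that the limit exists, fix the index from which the weights are periodic. Then $F_\vk$ is a polynomial of degree at most $g+1$ in finitely many parameters, so (\ref{Vdef}) holds coefficient by coefficient. Each coefficient is a series $\sum a_n\e^{-n\lambda}$ with $a_n\geq0$. By Karamata's Tauberian theorem, $\lambda^d\sum a_n\e^{-n\lambda}\to a$ implies $M^{-d}\sum_{n\leq M}a_n\to a/d!$.

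By Theorem~\ref{thm2}, $V_\vk$ is a rational polynomial in the $m_j$ of weight $g+1$. Through (\ref{Phi}) it becomes an absolutely convergent series in the $t_\ell$ and $c_\ell$. Finitely supported weights show that each coefficient counts the covers with one given list of lengths. These coefficients are therefore non-negative.

The term $p=1$ of (\ref{rec}) now shows that $V_\vk/(d-1)!$ cannot increase when two zeroes are merged, as was observed for ordinary strata in~\cite{CMSZ}. For $g\geq2$ we thus have, coefficient by coefficient,
\begin{equation}
\frac{V_{(g)}}{g!}\leq\frac{V_\vk}{(d-1)!}\leq\frac{V_{(2^{g-1})}}{(2g-2)!}\ .
\label{sandwich}\end{equation}
The lengths $2,4,\dots,2^g,2^{g+1}-2$ have a vanishing signed sum, but no proper non-empty sublist does. A monomial with these lengths occurs in $m_{g+1}$ and in no product of lower moments of weight $g+1$. Its coefficient in $V_{(g)}$ is therefore positive, whichever of its circles are ovals. Expanding (\ref{Phi}) and the logarithm of (\ref{Gamma}) gives the arithmetic statements below.

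\begin{proposition}\label{prop2}
The volumes exist and equal
$$
\vol_\vk=\frac{2\,V_\vk}{(d-1)!\ k_1\cdots k_r}\ .
$$
The contribution of covers having exactly $j$ ovals and cross-caps, of prescribed kinds and lengths, lies in $\pi^{g+1-j}\,\rat$. It vanishes unless $g+1-j$ is even. The total contribution of covers with a given number of ovals between $0$ and $g+1$ is positive, and is a rational polynomial of weight $g+1$ in $\zeta(2),\zeta(3),\dots,\zeta(g+1)$.
\end{proposition}

We now let $g\to\infty$. For a series in the $t_\ell$ and $c_\ell$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative, and $\|m_j\|$ is the value of $m_j$ at the weights $(1,1)$. For these weights the only pole of (\ref{Gamma}) in $|s|<1$ is at $s=\frac13$, with polar part $2^{-1/3}/(3(1-3s))$. Hence
\begin{equation}
\|m_j\|=2^{-1/3}\,3^{j-1}\,j!\,\big(1+O(2^{-j})\big)\ .
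\label{mj}\end{equation}

Put $n=g+1$. By Theorem~\ref{thm2}, both ends of (\ref{sandwich}) have the same term linear in the moments, namely $m_n/n!$. Relative to its norm, the terms with $p$ factors have norm at most
$$
\frac{(2n)^{p-1}}{p!\ a_n}\sum_{\substack{j_1+\dots+j_p=n\\ j_i\geq2}}a_{j_1}\cdots a_{j_p}\ .
$$
Here $a_j=\|m_j\|/j\asymp3^j\,\Gamma(j)$ at the lower end, and $a_j=2{\rm C}_{j-1}\|m_j\|\asymp12^j\,\Gamma(j-\frac12)$ at the upper end. For $\beta=0$ or $\frac12$, log-convexity gives $\sum_{j=2}^{n-2}\Gamma(j-\beta)\Gamma(n-j-\beta)\leq C\,\Gamma(n-2-\beta)$. By induction, the $p$-fold sum of products of gamma functions is at most
$$
C^p\,\Gamma(n-2p+2-\beta)\leq C_1^p\,n^{2-2p}\,\Gamma(n-\beta)\qquad(2p\leq n)\ .
$$
The non-linear terms therefore have relative norm at most $\sum_{p\geq2}C_2^p\,n^{1-p}/p!=O(1/n)$. With (\ref{sandwich}) this proves
\begin{equation}
\Big\|\frac{V_\vk}{(d-1)!}-[s^{g+1}]\,\Phi(s)\Big\|=O(3^g/g)
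\label{TV}\end{equation}
uniformly in $\vk$.

Choose a real cover of type $\vk$ and degree at most $M$, with probability proportional to $1/|{\rm Aut}|$. As $M\to\infty$, the law of its list of ovals and cross-caps converges to the normalized coefficients of $V_\vk$. By (\ref{TV}) this law is within total variation distance $O(1/g)$ of the normalized coefficients of $[s^{g+1}]\Phi$, and it remains to analyse the latter.

For constant weights $(t,1)$ with $t$ complex and near $1$, the dominant pole of (\ref{Gamma}) is at $s=1/(2t+1)$. The generating function for the number of ovals is thus $C(t)\,(\frac{2t+1}3)^{g+1}(1+o(1))$, uniformly in $t$, with $C$ analytic and $C(1)=1$. Setting $t=\e^{\ii u/\sqrt g}$ gives a central limit theorem. The weights $(1,0)$ move the pole to $s=\frac12$, so lists without a cross-cap have probability $O((2/3)^g)$ in this law.

Finally fix $0<\alpha<1$. Give a real weight $t$ near $1$ to the ovals of length at most $\e^{\alpha g}$, and weight $1$ to all other circles. We use $\sum_{\ell\leq\Lambda}\ell^{-1}\cos\ell\theta=\ln\min(\Lambda,1/|\theta|)+O(1)$ for $|\theta|\leq\pi$. For $|\theta|=\e^{-gu}$ and $\xi_0=gy$, with $u\geq0$, this gives $\xi=g\,(3u+2(t-1)\min(u,\alpha)+y)+O(1)$. Negative values of $\xi$ contribute exponentially less to $m_{g+1}$. So does the rest of the circle, where the logarithmic singularity has coefficient $1$ instead of $3$. By Laplace's method, $\frac1g\ln(m_{g+1}/g^g)$ tends to
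$$
\max_{u\geq0,\,y}\Big[\ln\big(3u+2(t-1)\min(u,\alpha)+y\big)-u-2|y|\Big]=\ln3-1+\tfrac23\,\alpha\,(t-1)\ .
$$
The number of these short ovals therefore has generating function $\exp(\frac23\alpha g(t-1)+o(g))$. Chernoff's bound shows that it concentrates at $\frac23\alpha g$.

\begin{theorem}\label{thm3}
Give all ovals and cross-caps weight $1$. As $g\to\infty$, uniformly in $\vk$,
$$
\vol_\vk=\frac{2^{2/3}\ 3^g}{k_1\cdots k_r}\,\big(1+O(1/g)\big)\ .
$$
In the large degree limit, the ovals and cross-caps of a random real cover have the following law, up to $O(1/g)$ in total variation. Choose $j\leq g+1$ and non-zero integers $\ell_1,\dots,\ell_j$ with sum zero, each labelled as an oval or, if it is even, possibly as a cross-cap, with probability proportional to
$$
\frac1{j!\ |\ell_1\cdots\ell_j|}\ [s^{g+1-j}]\,\frac{\pi s/2}{\sin(\pi s/2)}\ .
$$
The lengths are the $|\ell_i|$. In particular:
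\begin{itemize}
\item the curve is non-dividing with probability tending to one;
\item its number of ovals is asymptotically normal, with mean $2g/3$ and variance $2g/9$;
\item for $0<\alpha<1$, the proportion of its ovals with length at most $\e^{\alpha g}$ tends to $\alpha$ in probability.
\end{itemize}
\end{theorem}

\sect{7. String theory interpretation} By Theorem~\ref{thm2}, the term-by-term double scaling limit of the chiral series (\ref{chiral}), divided by $N$, is exactly half of the expansion in Theorem~\ref{thm1}. It is natural to attribute the two halves to the two edges of the Fermi sea. The coefficient of $\mu^{-r-1}$ counts worldsheets $\Sigma/\sigma$ of Euler characteristic $-r$, with the Polyakov sources acting as Chan-Paton factors. Odd $r$ now occurs, and with it the odd zeta values. Constant weights $(1,-1)$ cancel these terms and leave the torus series. This gives one exact open string description of the limit of~\cite{GSS}. Each volume found there is a sum of non-negative volumes of real differentials, with a minus sign for every cross-cap.

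Three restrictions remain. Zeroes lying on the ovals would require operator insertions on the boundary, and are not treated here. The finite $N$ limit has been proved only for bounded $\e^v$, although this already determines every coefficient with prescribed lengths. Finally, Theorem~\ref{thm3} sends the degree to infinity before the genus. Its longest ovals cannot fit into a cover of subexponential degree, so a different law must hold in that range.

\end{document}
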